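\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\DeclareMathOperator{\E}{E}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title{A Short Proof of the Safety Level Theorem for Parallel Contests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We consider contests that run in parallel and compete for contestants
through their prizes. Deng, Li, Li and Qi proved that a designer who does
not know her opponents' prizes can still secure $1/16$ of her budget-proportional
share of the contestants' value. We give a short proof, directly from the
definition of equilibrium, that she can secure $1/2$ of this share. We
also show that $1/2$ is optimal, which answers a question of theirs. For
the case where the opponents' prizes are known, we give short proofs of
their NP-hardness theorem and their fully polynomial time approximation
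scheme (FPTAS), and we reprove the equilibrium characterization on which
these rest.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Crowdsourcing platforms, grant programs and conferences run many contests
at once, and a participant can often enter only one of them. A designer's
prizes then determine who comes to her contest. She may also have to
announce them before she sees what her competitors offer.

Deng, Li, Li and Qi \cite{DLLQ22} model this situation with private
skills and budget-constrained designers. They measure a prize policy by
its \emph{safety level}, the utility it yields against the worst
opponent. Suppose that a designer has budget $t$, her opponents have
total budget $s$, and the average value of a contestant to her is $K$.
An opponent can hold her to $\frac{t}{t+s}K$ by imitating her. The safety
level theorem \cite[Theorem 6]{DLLQ22} states that some policy always
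secures $1/16$ of this benchmark. We take this as the main theorem of
that paper.

\subsection{Main Contributions}

We prove the safety level theorem with $1/2$ in place of $1/16$, for
every value function, all budgets, any number of opponents and every
symmetric equilibrium (Theorem~\ref{thm:main}). The entire argument is
Lemma~\ref{lem:prize} and the proof in Subsection~\ref{sub:main}. It has
three steps.

\begin{itemize}
\item \textbf{Accounting.} The average prize that contestants collect is
at most the total budget $t+s$.
\item \textbf{Random offers.} The designer imagines offering each
contestant a random prize proportional to that contestant's value. She
sorts these offers and announces the sorted list.
\item \textbf{Comparison.} In equilibrium she obtains at least the value
she would get if each imagined offer were accepted whenever it exceeds
its recipient's equilibrium prize. This value is bounded below by a
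linear function of the average prize.
\end{itemize}

The proof in \cite{DLLQ22} first characterizes all equilibria and merges
the opponents into one. It then builds a staircase from dyadic value
levels, separates good stairs from bad ones, charges the bad stairs to
the opponent, and optimizes a constant. None of these steps is needed
here.

Theorem~\ref{thm:tight} shows that $1/2$ cannot be improved, settling
the first open question of \cite{DLLQ22}. We also give short proofs of
the other results announced in their abstract: the equilibrium
characterization, NP-hardness and the FPTAS
(Theorems~\ref{thm:eq}--\ref{thm:fptas}). The proof of
Theorem~\ref{thm:main} does not use them, and no proof below uses a
result of \cite{DLLQ22}. We work throughout in the generalized model of
that paper, in which these theorems are stated. We do not revisit its
separate theorem on rounding a policy to finitely many prizes.

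\subsection{Related Works}

\subsubsection{Multiple Parallel Contests}
The model, the benchmark and the device of stretching a policy
horizontally are due to Deng et al.\ \cite{DLLQ22}. Their proof is the
only earlier proof of the safety level theorem that we know. Our
treatment of best responses keeps their plan of a knapsack reduction with
geometrically separated scales and a dynamic program over staircases. The
same authors later extend the model with costly effort \cite{DLLQ25}.
Tennenholtz \cite{T02} develops competitive analysis of safety levels,
and Lavi and Shiran-Shvarzbard \cite{LS20} apply it to a different model
of competing contests.

\subsubsection{General Lotto Games}
In a General Lotto game, two players make random bids subject to budgets
that hold in expectation. Uniform bids, with an atom at zero for the
weaker player, are optimal; see Bell and Cover \cite{BC80}, Myerson
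\cite{M93}, Sahuguet and Persico \cite{SP06} and Hart \cite{H08}.
Kovenock and Roberson \cite{KR21} treat battlefields of different values.
Our random offers are the weaker player's strategy from this literature,
and our tight example discretizes the stronger player's strategy. A Lotto
player can direct a bid to a chosen battlefield, whereas a designer's
prizes go to whoever comes for them. Our contribution is the observation,
in inequality (\ref{eq:key}), that the Lotto guarantee survives this
difference.

\subsection{RoadMap}
Section~\ref{sec:model} gives the model, and Section~\ref{sec:eq}
describes the contestants' equilibria. Section~\ref{sec:br} concerns best
responses. Section~\ref{sec:sl} proves the safety level theorem and shows
that its constant is optimal. Section~\ref{sec:end} concludes. Proofs that
the main theorem does not need are mostly placed in the appendix.

\section{Model and Preliminary}
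\label{sec:model}

There are $m\ge2$ contests. A contestant is described by a quantile $q$,
uniform on $[0,1]$, where a smaller quantile means a higher skill. Let
$\mathcal F_t$ be the set of non-increasing functions
$x:[0,1]\to[0,\infty)$ with $\int_0^1x\le t$. Designer $k$ has budget
$t_k$ and announces an \emph{interim allocation function}
$x_k\in\mathcal F_{t_k}$. Here $x_k(h)$ is the expected prize in contest
$k$ when a mass $h$ of stronger contestants enters it. We write
$x_k(h+0)$ for the right limit, with $x_k(1+0)=x_k(1)$.

A symmetric strategy is a measurable map $\pi=(\pi_1,\dots,\pi_m)$ from
$[0,1]$ to probability vectors. Its \emph{cumulative behavior} $H$ and
the best prize $P(q)$ available to quantile $q$ are
\[
H_k(q)=\int_0^q\pi_k(u)\,du,\qquad P(q)=\max_k x_k(H_k(q)+0).
\]

\begin{definition}[Equilibrium]
The strategy $\pi$ is an equilibrium if, for all $k$ and $q$,
$\pi_k(q)>0$ implies $x_k(H_k(q)+0)=P(q)$.
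\end{definition}

This is the generalized symmetric Bayesian Nash equilibrium of
\cite{DLLQ22}. Fix a designer $j$ with a bounded, non-negative,
non-increasing value function $v$, and set $v=0$ on $[1,\infty)$. Her
utility per contestant is $R_j=\int_0^1v\,\pi_j$. We write
\[
t=t_j,\qquad s=\sum_{k\ne j}t_k,\qquad T=t+s>0,\qquad K=\int_0^1v.
\]

\begin{definition}[Safety Level]
$\SL(x_j)$ is the infimum of $R_j$ over all policies $y\in\mathcal F_s$
of a single opponent and all resulting equilibria.
\end{definition}

Finally, with $|\cdot|$ denoting Lebesgue measure, we count the prizes
above a level $p\ge0$ by
\[
a_k(p)=|\{h:x_k(h)>p\}|,\qquad \bar a_k(p)=|\{h:x_k(h)\ge p\}|.
\]
In \cite{DLLQ22} these are written $x_k^{-1}(p+0)$ and $x_k^{-1}(p)$.

\section{The Equilibrium Behavior of Contestants}
\label{sec:eq}

The main theorem needs two facts about equilibria. A contestant passes
over a better prize only if it is already taken, and contestants cannot
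collect more than is offered.

\begin{lemma}\label{lem:prize}
In every equilibrium $P$ is non-increasing, and
\[
\text{(a) }\ H_k(q)\ge a_k(P(q))\ \text{ for all }k,q;
\qquad
\text{(b) }\ \int_0^1P(q)\,dq\le T.
\]
\end{lemma}

\begin{proof}
Each $H_k$ is non-decreasing and each $x_k$ is non-increasing, so $P$ is
non-increasing. For $h>H_k(q)$ we have
$x_k(h)\le x_k(H_k(q)+0)\le P(q)$, which gives (a). The equilibrium
condition and the substitution $h=H_k(q)$ give
\[
\int_0^1P
=\sum_k\int_0^1x_k(H_k(q)+0)\,\pi_k(q)\,dq
=\sum_k\int_0^{H_k(1)}x_k(h+0)\,dh\le T.
\]
\qed
\end{proof}

A reader interested only in the main theorem can now go to
Subsection~\ref{sub:main}. For the other results, let $\mathcal H$ be the
set of $m$-tuples of non-negative, non-decreasing functions on $[0,1]$
with $\sum_kH_k(q)=q$. Say that $X\ge0$ \emph{clears} $q$ if
$\sum_ka_k(X)\le q\le\sum_k\bar a_k(X)$. For $q\in(0,1]$, put
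$X_q=\max\{X\ge0:\sum_k\bar a_k(X)\ge q\}$. Since $\bar a_k$ is
left-continuous with right limit $a_k$, this maximum exists and clears
$q$. Consider the condition
\begin{equation}\label{eq:clear}
a_k(X)\le H_k(q)\le\bar a_k(X)\quad\text{for all }k.
\end{equation}

\begin{theorem}\label{thm:eq}
An equilibrium always exists. For $H\in\mathcal H$, the following are
equivalent:
\begin{enumerate}
\item[(i)] $H$ is the cumulative behavior of an equilibrium;
\item[(ii)] condition (\ref{eq:clear}) holds whenever $X$ clears $q$;
\item[(iii)] condition (\ref{eq:clear}) holds with $X=X_q$ for every
$q\in(0,1)$.
\end{enumerate}
\end{theorem}

The condition in \cite[Theorem 2]{DLLQ22} is (ii) restricted to
$X_1\le X\le\max_kx_k(0)$. It follows from (ii) and implies (iii), so
Theorem~\ref{thm:eq} contains their characterization.

The opponents affect designer $j$ through $b=\sum_{k\ne j}a_k$ and
$\bar b=\sum_{k\ne j}\bar a_k$. Define
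\[
R^-(x)=\int_0^1v\bigl(h+\bar b(x(h))\bigr)\,dh,\qquad
R^+(x)=\int_0^1v\bigl(h+b(x(h))\bigr)\,dh.
\]

\begin{proposition}\label{prop:utility}
In every equilibrium, $R^-(x_j)\le R_j\le R^+(x_j)$.
\end{proposition}

\section{Best Response of Designer}
\label{sec:br}

Suppose that designer $j$ knows the other policies and has budget $t>0$.
The next two theorems reprove \cite[Theorems 3--5]{DLLQ22}.

\begin{theorem}\label{thm:hard}
Computing a best response is NP-hard, even for two contests with $v$ and
the opponent's policy given as step functions. This holds whether the
best or the worst equilibrium for designer $j$ is selected.
\end{theorem}

\begin{theorem}\label{thm:fptas}
Let $L=\max_{k\ne j}x_k(0)$ and $\epsilon\in(0,1)$. Given $L$, $t$ and
oracles for $\bar b$ and $V(q)=\int_0^qv$, one can compute
$x^*\in\mathcal F_t$ with
\[
R^-(x^*)\ge(1-\epsilon)\sup_{x\in\mathcal F_t}R^+(x)
\]
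in $O\bigl(\epsilon^{-5}\log^4((2+L/t)/\epsilon)\bigr)$ arithmetic
operations and oracle calls.
\end{theorem}

By Proposition~\ref{prop:utility}, $x^*$ is an $\epsilon$-best response
under either selection. Letting $\epsilon\to0$ shows that the two
selections have the same supremum of utility.

\section{Safety Level of Designer}
\label{sec:sl}

We first recall the benchmark of \cite{DLLQ22}, with a direct proof.

\begin{proposition}\label{prop:bench}
If $t,s>0$, then $\SL(x)\le\frac{t}{T}K$ for every $x\in\mathcal F_t$.
\end{proposition}

\begin{proof}
Let the opponent play $y(h)=x(ht/s)$, with $y(h)=0$ when $ht/s>1$. Then
$y\in\mathcal F_s$. Under the constant strategy $\pi=(t/T,s/T)$, both
contests offer $x(qt/T+0)$ to quantile $q$. So $\pi$ is an equilibrium,
and it gives $R_j=tK/T$. \qed
\end{proof}

\subsection{A 2-Competitive Strategy}
\label{sub:main}

\begin{theorem}[Main Theorem]\label{thm:main}
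For all $v$, $t$ and $s$ there is $x_j\in\mathcal F_t$ such that, against
any number of opponents with total budget $s$ and in every equilibrium,
\[
R_j\ \ge\ \frac12\cdot\frac{t}{t+s}\int_0^1v(q)\,dq.
\]
In particular, $\SL(x_j)$ is at least half of the benchmark.
\end{theorem}

\begin{proof}
We may assume $K>0$. Put $\alpha=t/T$ and $\lambda=2T/K$. Draw $u$
uniformly from $[0,1]$. Given $u$, let $Z$ be uniform on
$[0,\lambda v(u)]$ with probability $\alpha$, and zero otherwise. For
$p\ge0$, the function $f(u,p)=\Pr[Z>p\mid u]$ is non-increasing in $p$
and satisfies
\begin{equation}\label{eq:linear}
v(u)f(u,p)=\alpha\max\{v(u)-p/\lambda,\,0\}.
\end{equation}
Let $x_j(h)=\min\{p\ge0:\Pr[Z>p]\le h\}$ be the non-increasing
rearrangement of $Z$. Then $a_j(p)=\Pr[Z>p]$ and
$\int_0^1x_j=\E[Z]=\alpha\lambda K/2=t$, so $x_j\in\mathcal F_t$.

Fix the opponents' policies and an equilibrium. By
Lemma~\ref{lem:prize}(a), and because $P(u)\ge P(q)$ for $u\le q$, every
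$q\in[0,1]$ satisfies
\begin{equation}\label{eq:key}
\int_0^q\pi_j(u)\,du\ \ge\ \int_0^1f(u,P(q))\,du\ \ge\ \int_0^qf(u,P(u))\,du.
\end{equation}
For each $z\ge0$, the set $\{u:v(u)>z\}$ is an initial interval. Take $q$
to be its length in (\ref{eq:key}) and integrate over $z$.\footnote{This
step is the classical Hardy lemma, which is also used in \cite{DLLQ22}.}
Together with (\ref{eq:linear}) and Lemma~\ref{lem:prize}(b), this gives
\[
R_j\ \ge\ \int_0^1v(u)f(u,P(u))\,du
\ \ge\ \alpha\Bigl(K-\frac1\lambda\int_0^1P\Bigr)
\ \ge\ \frac{\alpha K}{2}.
\]
\qed
\end{proof}

\begin{remark}
The proof in \cite{DLLQ22} gives the budget-dependent ratio
$8-6\alpha+4\sqrt{(1-\alpha)(4-2\alpha)}$ with $\alpha=t/T$. This is
never below $2$, so Theorem~\ref{thm:main} implies that bound too. Their
policy is a staircase with countably many stairs. To obtain one here,
take $\alpha=t/((1+\epsilon)T)$ and round the positive values of $x_j$ up
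to integer powers of $1+\epsilon$. The budget is respected and
$a_j(p)\ge\Pr[Z>p]$, so the same proof gives the ratio $2(1+\epsilon)$.
\end{remark}

\subsection{Optimality of the Constant}

\begin{theorem}\label{thm:tight}
For all $t,s>0$ and every integer $N\ge1$, there is a value function with
$K>0$ such that every $x\in\mathcal F_t$ satisfies
\[
\SL(x)\le\frac{N+3}{N+1}\cdot\frac{t}{2s}\,K.
\]
\end{theorem}

As $N\to\infty$ and $t/s\to0$, the ratio of this bound to the benchmark
tends to $1/2$. Hence Theorem~\ref{thm:main} fails for every larger
constant.

\section{Conclusions and Future Works}
\label{sec:end}

A designer can secure half of her proportional share by announcing a
sorted list of General Lotto offers, and no larger fraction can be
guaranteed for all value functions and budgets.

Two questions remain. First, our bounds put the worst-case optimal safety
level between $\frac{t}{2(t+s)}K$ and $\frac{t}{2s}K$, and we do not know
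its exact value at a fixed budget ratio. Second, it would be useful to
know the best guarantee for a small number of contestants, where a policy
must be implemented by finitely many prizes.

\appendix
\section*{Appendix}
Appendices~\ref{app:eq}, \ref{app:br} and~\ref{app:sl} contain the proofs
deferred from Sections~\ref{sec:eq}, \ref{sec:br} and~\ref{sec:sl}.

\section{Missing Proofs in Section~\ref{sec:eq}}
\label{app:eq}

In an equilibrium, if $u\le q$ and $\pi_k(u)>0$, then
$x_k(H_k(u))\ge P(u)\ge P(q)$. Substituting $h=H_k(u)$ shows that
$x_k(h)\ge P(q)$ for almost every $h\in[0,H_k(q)]$. Together with
Lemma~\ref{lem:prize}(a), this gives
\begin{equation}\label{eq:sandwich}
a_k(P(q))\le H_k(q)\le\bar a_k(P(q)).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:eq}}

\begin{proof}
(i)$\Rightarrow$(ii). Let $X$ clear $q$. If $X=P(q)$, use
(\ref{eq:sandwich}). If $X>P(q)$, then
$H_k(q)\ge a_k(P(q))\ge\bar a_k(X)$ for all $k$. Since
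$\sum_kH_k(q)=q\le\sum_k\bar a_k(X)$, all these inequalities are
equalities. In the same way, $X<P(q)$ forces $H_k(q)=a_k(X)$.

(ii)$\Rightarrow$(iii) holds because $X_q$ clears $q$.

(iii)$\Rightarrow$(i). The functions $H_k$ are $1$-Lipschitz. Put
$\pi_k(q)=H_k'(q)$ at each $q\in(0,1)$ where all the derivatives exist.
On the remaining null set, choose the first contest attaining $P(q)$.
This strategy has cumulative behavior $H$. Suppose that $H_k'(q)>0$, and
let $q<q'<1$. For every contest $l$, condition (iii) gives
$H_k(q)<H_k(q')\le\bar a_k(X_{q'})$ and $a_l(X_{q'})\le H_l(q')<1$. Hence
\[
x_k(H_k(q)+0)\ge X_{q'}\ge x_l(H_l(q')+0).
\]
Letting $q'\downarrow q$ shows that contest $k$ attains $P(q)$.

For existence, set $H(0)=0$ and, for $q>0$,
\[
H_k(q)=(1-\theta_q)\,a_k(X_q)+\theta_q\,\bar a_k(X_q),
\]
where $\theta_q\in[0,1]$ is chosen to make the sum equal $q$. Let
$0<q<q'$. If $X_{q'}<X_q$, then
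$H_k(q')\ge a_k(X_{q'})\ge\bar a_k(X_q)\ge H_k(q)$. Otherwise
$X_{q'}=X_q$ and $\theta_{q'}>\theta_q$. Thus $H\in\mathcal H$, and $H$
satisfies (iii). \qed
\end{proof}

\subsection{Proof of Proposition~\ref{prop:utility}}

\begin{proof}
Let $\pi_j(q)>0$ and $h=H_j(q)$. Then $P(q)=x_j(h+0)$, and summing
(\ref{eq:sandwich}) over $k\ne j$ gives
\[
h+b(x_j(h+0))\le q\le h+\bar b(x_j(h+0)).
\]
Apply $v$, integrate against $\pi_j(q)\,dq$, and substitute $h=H_j(q)$.
Since $x_j(h+0)=x_j(h)$ almost everywhere, we obtain both bounds with
the integrals restricted to $[0,H_j(1)]$. Extending the range to $[0,1]$
can only increase the upper bound. It leaves the lower bound unchanged:
for $h>H_j(1)$ we have $x_j(h)\le P(1)$, so (\ref{eq:sandwich}) gives
$h+\bar b(x_j(h))\ge h+1-H_j(1)>1$. \qed
\end{proof}

\section{Missing Proofs in Section~\ref{sec:br}}
\label{app:br}

\subsection{Proof of Theorem~\ref{thm:hard}}

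\begin{proof}
Take a knapsack instance with $N$ items, integer capacity $W$, integer
weights $1\le w_i\le W$ and positive integer profits $\rho_i$. Put
\[
\Lambda=4NW,\quad l_i=\Lambda^{i-N-1}\ \ (0\le i\le N+1),\quad
\gamma=l_0/N,\quad t=W+\tfrac12.
\]
For $1\le i\le N$, put $d_i=w_i/l_i$ and $c_i=\sum_{k\ge i}d_k$. Note
that $d_il_0\le d_il_{i-1}\le1/(4N)$. The opponent plays $y=c_i$ on
$[(i-1)\gamma,i\gamma)$ and $y=0$ on $[l_0,1]$. The value function is
$v(q)=\sum_{k=1}^N\rho_k\mathbf 1[q<l_k]$. All these numbers have
polynomial bit length. Write $C=\sum_i\sum_{k\ge i}\rho_k$.
Proposition~\ref{prop:utility}, applied to the opponent with the same
$v$, gives
\begin{equation}\label{eq:loss}
\int_0^1v\bigl(h+\bar a_j(y(h))\bigr)\,dh\le K-R_j
\le\int_0^1v\bigl(h+a_j(y(h))\bigr)\,dh.
\end{equation}

Given $x_j\in\mathcal F_t$, let $B_i=\bar a_j(c_i)$ and
$S=\{i:B_i+l_0>l_i\}$. We have
$\sum_id_iB_i\le\int_0^\infty\bar a_j\le t$. For $i\in S$ we have
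$w_i<d_iB_i+1/(4N)$, so $w(S)\le t+1/4<W+1$ and $S$ is feasible. Also,
$B_i+l_0\le(t+1/4)l_i\le l_{i+1}$ for every $i$. On
$[(i-1)\gamma,i\gamma)$, the left integrand in (\ref{eq:loss}) is
therefore at least $\sum_{k>i}\rho_k$, and at least
$\sum_{k\ge i}\rho_k$ if $i\notin S$. Thus
$K-R_j\ge\gamma(C-\rho(S))$.

Conversely, given a feasible set $S$, let $B_i=l_i$ for $i\in S$ and
$B_i=l_{i-1}$ otherwise. The policy
$x_j(h)=\frac14+\sum_id_i\mathbf 1[h<B_i]$ costs at most
$\frac14+W+\frac14=t$. The $B_i$ are non-decreasing, so
$a_j(c_i)\ge B_i$. Also $a_j(0)=1$. Hence (\ref{eq:loss}) gives
$K-R_j\le\gamma\sum_iv(B_i)=\gamma(C-\rho(S))$.

Both bounds hold in every equilibrium. So a best response exists, and the
set $S$ extracted from it is an optimal knapsack solution. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fptas}}

\begin{proof}
Put $\delta=\epsilon/6$, $\theta=1+\delta$ and $M=L+t$. Let $r$ be the
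least integer with $M\theta^{-r}\le\delta t$. Put $h_i=\theta^{-i}$ for
$0\le i\le r$, and $h_{r+1}=0$. A \emph{grid policy} is a non-increasing
function that takes one of the prizes $Mh_0,\dots,Mh_r$ on each interval
$I_i=[h_{i+1},h_i)$ and vanishes at $1$. The \emph{charge} of an interval
is its cost rounded up to a multiple of $\delta t/(r+1)$.

Given $x\in\mathcal F_t$, let $\bar x$ equal, on $I_i$, the least grid
prize strictly above $\min\{x(h_{i+1}),L\}$. Then $\bar x>\min\{x,L\}$ on
$[0,1)$. Since $b(p)=0$ for $p\ge L$, and $\bar b(p')\le b(p)$ for
$p'>p$, we get $R^-(\bar x)\ge R^+(x)$. For $h\ge h_r$ we have
$\bar x(h)\le\theta x(h/\theta)+\delta t$, and $I_r$ costs at most
$Mh_r\le\delta t$. The total charge of $\bar x$ is thus at most
$(\theta^2+3\delta)t\le(1+\epsilon)t$.

Prize $p$ on $I_i$ contributes $V(h_i+\bar b(p))-V(h_{i+1}+\bar b(p))$ to
$R^-$. Maximizing $R^-$ over grid policies of total charge at most
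$(1+\epsilon)t$ is therefore a longest path problem in an acyclic graph.
A vertex records the current interval, its prize and the charge so far.
There are $O(r^3/\epsilon)$ vertices, each of out-degree at most $r+1$,
and $r=O(\epsilon^{-1}\log((2+L/t)/\epsilon))$. This gives the stated
running time.

Let $\hat x$ be the optimum, so that
$R^-(\hat x)\ge\sup_{\mathcal F_t}R^+$. Output
$x^*(h)=\hat x((1+\epsilon)h)$, with $x^*(h)=0$ when $(1+\epsilon)h>1$.
Then $x^*\in\mathcal F_t$ and
\[
R^-(x^*)\ge\frac1{1+\epsilon}\int_0^1
v\Bigl(\frac{u}{1+\epsilon}+\bar b(\hat x(u))\Bigr)du
\ge(1-\epsilon)R^-(\hat x).
\]
\qed
\end{proof}

\section{Missing Proofs in Section~\ref{sec:sl}}
\label{app:sl}

\subsection{Proof of Theorem~\ref{thm:tight}}

\begin{proof}
Put $D=N+1$. Divide $[0,1)$ into $N$ consecutive blocks, each closed on
the left and open on the right, where block $i$ has length $\ell D^i$ for
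a normalizing constant $\ell$. Let $v=D^{-i}$ on block $i$, so that
$K=N\ell$.

Let $(\sigma_1,\dots,\sigma_N)$ be a uniformly random cyclic shift of
$(2,\dots,N+1)$. The opponent plays $y=c\,\sigma_iD^{-i-1}$ on block $i$,
with $y(1)=0$. For every shift, $y$ is non-increasing and
$\int_0^1y=cK(N+3)/(2(N+1))$. Choose $c$ to make this cost equal $s$.

We claim that $\E[v(b(p))]\le p/c$ for every $p\ge0$. If $p/c\ge D^{-1}$,
this follows from $v\le D^{-1}$. If $p/c<D^{-N-1}$, then $b(p)=1$ and
$v(b(p))=0$. Otherwise there are $i,k\in\{1,\dots,N\}$ with
\[
kD^{-i-1}\le p/c<(k+1)D^{-i-1}.
\]
All blocks before block $i$ have $y>p$, so $v(b(p))\le D^{-i}$. Block $i$
also has $y>p$ unless $\sigma_i\le k$, which has probability $(k-1)/N$.
When it has $y>p$, we get $v(b(p))\le D^{-i-1}$. Therefore
\[
\E[v(b(p))]\le D^{-i-1}\Bigl(1+\frac{k-1}{N}(D-1)\Bigr)
=kD^{-i-1}\le p/c,
\]
which proves the claim.

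For $x\in\mathcal F_t$, it follows that
$\E[R^+(x)]\le\int_0^1\E[v(b(x(h)))]\,dh\le t/c$. Some shift thus has
$R^+(x)\le t/c$. An equilibrium exists by Theorem~\ref{thm:eq}, and
Proposition~\ref{prop:utility} gives
$\SL(x)\le t/c=\frac{N+3}{N+1}\cdot\frac{t}{2s}K$. \qed
\end{proof}

\end{document}
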